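\documentclass[english,DIV=calc]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel,lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NG}{\mathrm{NG}}
\newcommand{\SCE}{\mathrm{SCE}}
\newcommand{\MTE}{\mathrm{MTE}}

\title{Repeated loss and recovery of the Gibbs property in the Curie--Weiss Potts model in the regime $\beta<3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the three-state Curie--Weiss Potts model under independent symmetric spin flips. K\"ulske and Mei\ss ner stated a computer-assisted classification of its bad empirical measures for $\beta<3$. We show that this classification is false as stated: for $\beta$ slightly above $8/3$ the Gibbs property is lost and recovered at least twice. We also prove, without a computer, the division into three regimes (always Gibbs, loss with recovery, loss without recovery), with sharp temperature thresholds. The bad measures are determined at all times for $\beta\le18/7$. For larger $\beta$ their shapes at intermediate times are not derived.
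\end{abstract}

\section{Introduction}

\subsection{Research context}

Under a spin-flip dynamics a Gibbs measure can cease to be Gibbs after a finite time, and it can become Gibbs again later \cite{EFHR}. For mean-field systems the relevant notion is the sequential Gibbs property \cite{KL}, which leads to a finite-dimensional minimization problem. That problem has been solved for the Curie--Weiss Ising model \cite{KL,FHM} and the Widom--Rowlinson model \cite{KiK}. See \cite{KRZ} for a Hamilton--Jacobi approach and \cite{BKS} for Potts models on trees.

The work closest to ours is that of K\"ulske and Mei\ss ner \cite{KM}, which builds on their study \cite{KMs} of the static model. They locate transition lines by singularity theory and computer algebra, and support the global picture by numerical bifurcation analysis. We know of no other proof of their main theorem.

It turns out that this theorem cannot be proved at full strength, because one of its cases is false. We disprove that case and give elementary proofs of a substantial part of the remaining assertions. No result of \cite{KM,KMs} is used.

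\subsection{Overview and organization of the paper}

Three arguments replace the bifurcation analysis. An inequality for the Hessian (Proposition~\ref{prop:key}) confines the bad measures to the symmetry axes when $\beta\le18/7$. On these axes the problem reduces to the sign of a concave function of one variable. At late times a reflection places all minimizers in one region of convexity.

Several ingredients are borrowed. The Hubbard--Stratonovich representation is used as in \cite{EW,KL,KM}. Sorting the coordinates of a minimizer is standard for the static model \cite{BCC,GRW}. The reflection extends an observation of Blanchard, Gandolfo, Ruiz and Wouts \cite{BGRW}, recounted in \cite{GRW}. Lemma~\ref{lem:back} is a form of dynamic programming, compare \cite{KRZ}. The numbers $18/7$ and $8/3$ are the static butterfly and beak-to-beak values of \cite{KMs}, and we keep the names given in \cite{KM} to the transition lines.

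The results are stated in Sect.~\ref{sec:main} and reduced to a minimization problem in Sect.~\ref{sec:limit}. Sect.~\ref{sec:rec} treats loss and recovery, including the counterexample, and Sect.~\ref{sec:norec} treats permanent loss.

\subsection{The model and sequential Gibbsianness}

The initial law on $\{1,2,3\}^n$ is proportional to $\exp(\frac{\beta}{2n}\sum_{i,j}1_{\sigma_i=\sigma_j})$. The spins evolve independently with the semigroup
\[
P_t(c,b)=\frac{1+\kappa 1_{b=c}}{3+\kappa},\qquad \kappa=e^{g}-1=\frac{3}{e^{3t}-1}.
\]
Thus $\kappa$ and $g$ decrease from $\infty$ to $0$ as time runs. Let $\mu_{n,\beta,t}$ be the law at time $t$, and let $\Delta$ be the simplex of probability vectors on $\{1,2,3\}$.

\begin{definition}
A point $\alpha\in\Delta$ is \emph{good} if $\mu_{n,\beta,t}(\,\cdot\mid\eta_{n,2},\dots,\eta_{n,n})$ converges for every sequence of conditionings whose empirical measures tend to $\alpha$. Otherwise it is \emph{bad}. The model is \emph{(sequentially) Gibbs} at time $t$ if no point is bad.
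\end{definition}

\section{Dynamical Gibbs\,--\,non-Gibbs transitions: main result}\label{sec:main}

For $2<\beta<3$ and $0\le\delta\le\beta/2-1$ put
\begin{equation}\label{eq:BH}
B(\delta)=1+\delta-(\beta-2-2\delta)e^{3-\beta+3\delta},\qquad
H_\beta(\delta)=\sqrt{\beta\delta/2}-B(\delta).
\end{equation}
Let $\beta_\NG$ be the value of $\beta$ at which $\max H_\beta=0$. For $\beta>\beta_\NG$ the function $H_\beta$ has two zeros $\delta_-<\delta_+$ (Lemma~\ref{lem:H}). Set
\begin{equation}\label{eq:kpm}
\rho_\pm=\sqrt{2\delta_\pm/\beta},\qquad
\kappa_\pm=\frac{\rho_\pm}{1-\rho_\pm}\bigl(2+e^{\beta-3-3\delta_\pm}\bigr),
\end{equation}
and let $t_\NG<t_\SCE$ be the times corresponding to $\kappa_+$ and $\kappa_-$. At these times the symmetric stationary point belonging to an edge midpoint degenerates. So $t_\NG$ and $\beta_\NG$ are the quantities of \cite{KM}, where the value $\beta_\NG\approx2.52885$ is computed. For $\beta<4\log2$ let
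\[
t_\MTE=\frac13\log\frac{2+2e^{\beta/4}}{2-e^{\beta/4}},
\quad\text{the time at which}\quad g=g_M:=\log2-\frac\beta4 .
\]

\begin{theorem}\label{thm:main}
The time-evolved model behaves as follows.
\begin{enumerate}
\item[(I)] For $\beta\le\beta_\NG$ it is Gibbs at all times.
\item[(II)] For $\beta_\NG<\beta<4\log2$ it loses and eventually recovers the Gibbs property.
\begin{enumerate}
\item[(a)] If $\beta\le18/7$, it is non-Gibbs exactly for $t_\NG<t<t_\SCE$. The bad points then form three symmetric segments, running from the edge midpoints towards the center, which first grow and then shrink.
\item[(b)] If $\beta>18/7$, there is $t_*\in(0,t_\NG]$ such that it is Gibbs for $t<t_*$ and non-Gibbs for $t_*<t<t_\SCE$. It is Gibbs for $t>t_\MTE$. If $\beta>8/3$, it is non-Gibbs on an interval ending at $t_\MTE$.
\end{enumerate}
\item[(III)] For $4\log2\le\beta<3$ there is $t_*\in(0,t_\NG]$ such that it is Gibbs for $t<t_*$ and non-Gibbs for all $t>t_*$. If $\beta>4\log2$, the center turns from good to bad at a sharp time, and for all large $t$ the bad points form the three segments joining the center to the edge midpoints.
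\end{enumerate}
For all $\beta\in(\beta_\NG,3)$, the boundary of $\Delta$ has no bad point for $t\le t_\NG$, and the edge midpoints are bad immediately afterwards.
\end{theorem}

\begin{theorem}\label{thm:twice}
There is $\varepsilon_0>0$ such that for each $\beta\in(\frac83,\frac83+\varepsilon_0)$ the interval $(t_\NG,t_\MTE)$ contains nonempty open intervals $J_1<J_2<J_3$ on which the model is, respectively, non-Gibbs, Gibbs and non-Gibbs.
\end{theorem}

For $8/3<\beta<4\log2$, part (II) of \cite[Theorem~2]{KM} asserts a single loss and a single recovery, with a nonempty bad set at all times in between except possibly three transition instants. Theorem~\ref{thm:twice} contradicts this.

Theorem~\ref{thm:main} is not a complete corrected classification. For $\beta>18/7$ we do not prove the sequences of shapes listed in \cite{KM} (segments, Y-shaped sets, arcs, triangles), the times separating them, or the equality $t_*=t_\NG$. For $18/7<\beta\le8/3$ we only bound the last recovery time.

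\section{Infinite-volume limit of conditional probabilities}\label{sec:limit}

Write $a=\beta\alpha$. For $u\in\mathbb R^3$ let $p_b=e^{u_b}/\sum_ce^{u_c}$ and $Z_b=1+\kappa p_b$, and define
\[
\Phi(u)=\tfrac12|u|^2-\beta\log\sum_ce^{u_c},\qquad
F_a(u)=\Phi(u)-\sum_ba_b\log Z_b .
\]
With $\rho_b=\kappa p_b/Z_b$ and the probability vectors $\Gamma_b=\rho_be_b+(1-\rho_b)p$, we have $\nabla F_a=u-T(u)$, where
\begin{equation}\label{eq:T}
T_c(u)=\sum_ba_b\Gamma_{bc}=\ell p_c+a_c\rho_c,\qquad \ell=\sum_ba_b/Z_b .
\end{equation}
All stationary points therefore lie in $\beta\Delta$, where $p$ determines $u$. A \emph{minimizer} always means a global one.

\begin{proposition}\label{prop:good}
If $F_a$ has a unique minimizer, then $\alpha$ is good. If $\alpha_i,\alpha_j>0$ and $Z_i/Z_j$ is not constant on the minimizers, then $\alpha$ is bad.
\end{proposition}

In particular, an interior point with several minimizers is bad. So is a point with $\alpha_1=\alpha_2>0$ that has a minimizer with $u_1\ne u_2$.

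\begin{proof}
Gaussian integration gives
\[
\mu_{n,\beta,t}(\eta)\propto\int_{\mathbb R^3}e^{-n\Phi(u)/\beta}\prod_{i=1}^nZ_{\eta_i}\,du .
\]
The conditional law of $\eta_1$ is thus the mean of $Z/(3+\kappa)$ under the density proportional to $e^{-n\Phi/\beta}\prod_{i\ge2}Z_{\eta_i}$. By Laplace's principle this density concentrates on the minimizers of $F_a$. Every cluster point of the conditional laws is therefore a mixture of the values of $Z/(3+\kappa)$ at minimizers. This proves the first claim.

Let $c_-<c_+$ be the extreme values of $Z_i/Z_j$ on the minimizers. Replacing $a$ by $a\pm\varepsilon(e_i-e_j)$ adds $\mp\varepsilon\log(Z_i/Z_j)$ to $F_a$. All new minimizers then satisfy $Z_i/Z_j\ge c_+$, respectively $Z_i/Z_j\le c_-$. These linear inequalities pass to mixtures. A diagonal choice with $\varepsilon\downarrow0$ and alternating signs gives conditionings tending to $\alpha$ along which the conditional laws do not converge.
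\end{proof}

\section{Loss and recovery of the Gibbs property}\label{sec:rec}

Throughout, $\beta<3$. By symmetry we take $a_1\ge a_2\ge a_3$, except in Lemma~\ref{lem:back} and its application.

\subsection{A uniqueness criterion}

Let $C=\{u\in\beta\Delta:u_1\ge u_2\ge u_3\}$. If $a_i>a_j$ and $u_i<u_j$, exchanging $u_i$ and $u_j$ lowers $F_a$. Hence every minimizer is obtained from a minimizer in $C$ by a permutation fixing $a$. By \eqref{eq:T}, $T$ maps $C$ into itself, and at a stationary point in $C$ the inequality $a_i>a_j$ forces $u_i>u_j$. Call a stationary point \emph{stable} if its Hessian is positive definite.

\begin{lemma}\label{lem:unique}
If all stationary points in $C$ are stable, then there is only one of them, and it is the unique minimizer of $F_a$.
\end{lemma}

\begin{proof}
The gradient flow $\dot u=T(u)-u$ preserves the compact convex set $C$. The basins of the stationary points partition $C$ into relatively open sets, so there is only one basin. The subset of $C$ on which $u_i=u_j$ whenever $a_i=a_j$ is also preserved by $T$. By Brouwer's theorem it contains the stationary point, which is therefore fixed by all permutations fixing $a$.
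\end{proof}

Stability means that
\[
Q(w)=\sum_c(w_c-\bar w)^2-\sum_ba_b\operatorname{Var}_{\Gamma_b}(w)
\]
is positive for all non-constant $w$, where $\bar w$ is the arithmetic mean. After scaling and adding a constant, $w$ is either $e_3$ or $(1,-1,\zeta)$. At a stationary point in $C$, put $z=u_3<1$ and $f_b=\langle\Gamma_b,w\rangle$. Then $u=T(u)$ gives
\begin{align}
Q(1,-1,\zeta)&=2-\beta+z+(\tfrac23-z)\zeta^2+\sum_ba_bf_b^2,\label{eq:Q}\\
Q(e_3)&\ge\tfrac23-z+z^2/\beta\ge\tfrac13(1-z)(2-z)>0.\label{eq:Q3}
\end{align}

\subsection{Stability of asymmetric stationary points}

\begin{proposition}\label{prop:key}
A stationary point $u\in C$ with $u_1>u_2$ is stable if (a) $\beta\le18/7$, or if (b) $u_3\le1/3$.
\end{proposition}

The idea is that the quantity $X$ below, which works against stability, is compensated by the spread between $\Gamma_1$ and $\Gamma_2$.

\begin{proof}
Put $r=(u_1-u_2)/2$ and $X=u_1+u_2-2r\coth r$, so that $X<\beta-2-z$. By \eqref{eq:T}, $u_b/p_b=\ell+\kappa a_b/Z_b$. Since $\coth r=(p_1+p_2)/(p_1-p_2)$ and $a_1\ge a_2$,
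\begin{equation}\label{eq:X}
X=\frac{2\kappa p_1p_2}{p_1-p_2}\Bigl(\frac{a_2}{Z_2}-\frac{a_1}{Z_1}\Bigr)\le2a_2\rho_1\rho_2 .
\end{equation}
Let $w=(1,-1,\zeta)$ and
\[
\theta=\langle p,w\rangle=(1-p_3)\tanh r+p_3\zeta,\qquad
s=\frac{\rho_1-\rho_2}{\rho_1+\rho_2},\qquad
\Lambda=2\theta s-s^2\le\theta^2 .
\]
Then $f_1-f_2=(\rho_1+\rho_2)(1-\theta s)$ and
$(1-\theta s)^2=(1-s^2)(1-\Lambda)+s^2(\theta-s)^2$. With $X_+=\max(X,0)$, inequality \eqref{eq:X} yields
\[
\frac{a_2}2(f_1-f_2)^2=2a_2\rho_1\rho_2\frac{(1-\theta s)^2}{1-s^2}\ge X_+(1-\Lambda).
\]
Moreover $\sum a_bf_b=2r+z\zeta$, so
$\sum a_bf_b^2\ge(2r+z\zeta)^2/\beta+\frac{a_2}2(f_1-f_2)^2$.
Inserting this and $r\coth r<1+r^2/3$ into \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:key}
Q(w)>\frac{(2r+z\zeta)^2}{\beta}-\frac23r^2+\Bigl(\frac23-z\Bigr)\zeta^2-X_+\Lambda .
\end{equation}

(a) Suppose first that $z>4/7$. Normalize an arbitrary non-constant $w$ to have entries $1,-1$ and $w_k=\zeta\in[-1,1]$. Formula \eqref{eq:Q} with permuted indices gives $Q(w)\ge2-\beta+\min(u_k,\frac23)>0$.

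If $z\le4/7$, use $X_+\le\frac47-z$, $\theta^2\le r^2+\zeta^2/3$ and $z^2\ge\frac87z-\frac{16}{49}$ in \eqref{eq:key}:
\[
Q(w)>\bigl(\tfrac{20}{63}+z\bigr)r^2+\tfrac{14}9zr\zeta+\bigl(\tfrac{22}{63}-\tfrac29z\bigr)\zeta^2 .
\]
The right side is affine in $z$. It is nonnegative at $z=0$ and equals $\frac29(2r+\zeta)^2$ at $z=4/7$.

(b) Now $X_+\le1-z$. If $\zeta\ge r$, then $X_+\Lambda\le\theta^2\le\frac23r^2+\frac13\zeta^2$, and \eqref{eq:key} gives $Q(w)>0$.

Let $\zeta<r$, so that $\theta\le r$. Suppose $X>0$ and put $\varrho=\sqrt{X/3}$ and $x=\kappa\sqrt{p_1p_2}$. By \eqref{eq:X}, $\varrho^2\le\rho_1\rho_2\le x^2/(1+x)^2$. Thus $x\ge x_0:=\varrho/(1-\varrho)$, where $x_0<2$, and
\[
s=\frac{\sinh r}{\cosh r+x}\le\frac{\sinh r}{\cosh r+x_0}\le\frac r{1+x_0}=(1-\varrho)r .
\]
The last inequality follows by differentiation in $r$, since for $c\ge1$
\[
(c+x_0)^2-(1+x_0)(1+x_0c)=(c-1)(c+1+x_0-x_0^2)\ge0 .
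\]
Hence $\Lambda\le(1-X/3)r^2$ and $X_+\Lambda\le\frac13(1-z)(2+z)r^2$. The latter bound is trivial if $X\le0$. Now \eqref{eq:key} gives
\[
3Q(w)>z(1+z)r^2+4zr\zeta+(1-z)(2-z)\zeta^2 .
\]
This form is nonnegative, because $4z\le(1-z^2)(2-z)$ for $z\le1/3$.
\end{proof}

\subsection{The symmetric cusp exit (SCE) line and the non-Gibbs temperature}\label{sec:sce}

\begin{lemma}\label{lem:H}
The function $B$ is positive, increasing and strictly convex. The function $H_\beta$ is strictly concave, negative at both endpoints, and strictly increasing in $\beta$. Moreover $5/2<\beta_\NG<18/7$. If $\beta\le18/7$, then $H_\beta(\delta)\ge0$ implies $\delta<1/6$. If $\beta\ge18/7$, then
\begin{equation}\label{eq:bounds}
\delta_-<\tfrac1{20}<\delta_+,\qquad \beta-2-2\delta_+<\tfrac13,\qquad
\kappa_-<1,\qquad \tfrac13<\kappa_+<4.2 .
\end{equation}
\end{lemma}

\begin{proof}
With $z=\beta-2-2\delta<1$ and $q=e^{\beta-3-3\delta}$ we have
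\[
B'=1+(2-3z)/q,\qquad B''=(12-9z)/q,\qquad \partial_\beta B=-(1-z)/q .
\]
Also $B(0)>0$, $B'(0)>0$ and $B(\beta/2-1)=\beta/2$. This proves the first two sentences.

At $\beta=5/2$, convexity gives
$B(\delta)\ge1-\frac{\sqrt e}2+(1+\frac{\sqrt e}2)\delta\ge\sqrt{(4-e)\delta}$, and $4-e>5/4$. At $\beta=18/7$ one finds $H_\beta(1/20)>0.04$ and $H_\beta(1/6)<-0.1$. This gives the claims on $\beta_\NG$, $1/6$ and $1/20$. Next,
\[
H_\beta\bigl(\tfrac\beta2-\tfrac76\bigr)=\tfrac12\sqrt{\beta(\beta-\tfrac73)}-\tfrac\beta2+\tfrac16+\tfrac13e^{(\beta-1)/2}
\]
increases with $\beta$ and exceeds $0.003$ at $18/7$. Hence $\beta-2-2\delta_+<1/3$. The bounds on $\kappa_\pm$ follow from \eqref{eq:kpm}, $\rho_-<1/5$ and $1/30<\rho_+^2<1/3$.
\end{proof}

Let $a_1=a_2$. By Brouwer's theorem and \eqref{eq:Q3}, $F_a$ has exactly one stationary point on the half-line $\{u_1=u_2\ge u_3,\ \sum u_c=\beta\}$, and is smallest there. This also holds for $\kappa=0$. We call it the \emph{symmetric point}; it depends continuously on the parameters. Write
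\[
u_1=u_2=1+\delta,\qquad q=p_3/p_1=e^{\beta-3-3\delta},\qquad \rho=\rho_1=\frac{\kappa}{\kappa+2+q}.
\]
Formula \eqref{eq:BH} reads $B(\delta)=u_1-u_3/q$, which we also use for $\delta<0$. From \eqref{eq:T} and its consequence $\sum u_c/p_c=(3+\kappa)\ell$ we get
\begin{equation}\label{eq:sym}
B(\delta)=a_1\rho-\frac{a_3\rho}{1-\rho(1-q)},\qquad
a_1\rho=\frac{\kappa(1+\delta)+B(\delta)}{3+\kappa}.
\end{equation}
By symmetry $(1,-1,0)$ and $e_3$ are $Q$-orthogonal, and by \eqref{eq:Q}
\[
Q(1,-1,0)=-2D,\qquad D:=\delta-a_1\rho^2 .
\]
So the symmetric point is stable if $D<0$. If $D>0$, it is not a minimizer, and $\alpha$ is bad by Proposition~\ref{prop:good}.

At the edge midpoint, $a_3=0$ and $B(\delta)=\beta\rho/2$. Hence $D<0$ for $\delta\le0$, and $D$ has the sign of $H_\beta(\delta)$ for $\delta>0$. Since $\delta$ determines $\rho$ and thus $\kappa$, the continuous map $\kappa\mapsto\delta$ is strictly increasing, from $\beta/3-1$ to $\beta/2-1$. Consequently, for $\beta>\beta_\NG$,
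\begin{equation}\label{eq:mid}
\text{at the midpoint, $D>0$ for $\kappa_-<\kappa<\kappa_+$ and $D<0$ for $\kappa\notin[\kappa_-,\kappa_+]$.}
\end{equation}
For $\beta\le\beta_\NG$ the midpoint never has $D>0$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\beta\le18/7$]
By Proposition~\ref{prop:key}(a) and Lemma~\ref{lem:unique}, $\alpha$ is good unless $a_1=a_2$ and $D\ge0$. In that case $\delta>0$, and \eqref{eq:sym} gives $B(\delta)\le a_1\rho\le\sqrt{\beta\delta/2}$. This forces $\beta\ge\beta_\NG>5/2$ and $\delta<1/6$.

Fix $\kappa$. By \eqref{eq:sym}, $\delta$ determines $a_1$, so $\delta$ increases strictly with $a_1\in[\beta/3,\beta/2]$. At a zero of $D$ we have $q>1/e$, $z>1/6$ and $\rho^2<1/5$. Hence $B'<5.1$, and by \eqref{eq:sym}
\[
\frac{dD}{d\delta}=1-\rho\,\frac{\kappa+B'}{3+\kappa}-\frac{3q\delta}{\kappa+2+q}>1-0.45\cdot1.7-\frac16>0 .
\]
Thus $\{D>0\}$ is either empty or a segment starting at the midpoint.

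A point with $D=0$ is good. Indeed it has $a_2>a_3$, so a second stationary point in $C$ would satisfy $u_1>u_2>u_3$ and be stable. It would persist when $a_1=a_2$ is slightly decreased. There $D<0$, contradicting Lemma~\ref{lem:unique}. Together with \eqref{eq:mid}, this proves everything except the growing and shrinking.

For this, fix $a$. At a time with $D=0$, the number $\rho$ is a zero of
\[
\rho\mapsto a_1\rho-\frac{a_3\rho}{1-\rho(1-q)}-B(a_1\rho^2),\qquad q=e^{\beta-3-3a_1\rho^2},
\]
in the range $a_1\rho^2<1/6$. There $1-q$ is positive, increasing and convex in $\rho$, so this function is strictly concave. It has at most two zeros, and each determines $\kappa$. Since $D<0$ for small and for large $\kappa$, each $\alpha$ is bad on an interval of times. So the segments first grow and then shrink.
\end{proof}

\subsection{The time of the first loss}\label{sec:loss}

Let $18/7<\beta<3$.

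\begin{lemma}\label{lem:edge}
For $t\le t_\NG$, every $\alpha\in\partial\Delta$ has a unique minimizer.
\end{lemma}

\begin{proof}
Let $a_3=0$ and let $u\in C$ be stationary. With $r=(u_1-u_2)/2$, $q=e^{(3z-\beta)/2}$ and $Y=(2+\kappa)\cosh r+q$,
\[
\Gamma_{13}=\frac q{Y+\kappa\sinh r}\le\Gamma_{23}=\frac q{Y-\kappa\sinh r},
\qquad\text{so}\qquad z\le\frac\beta2(\Gamma_{13}+\Gamma_{23}).
\]
Both fractions decrease in $\kappa$, so we may evaluate them at $\kappa_+$. There $2\kappa_+^2\le(2+\kappa_+)^2$, which gives $\kappa_+^2\sinh^2r/Y\le(2+\kappa_+)(\cosh r-1)$. Therefore $z\le\beta q/(2+\kappa_++q)$, that is,
\[
\frac z{\beta-z}\,e^{(\beta-3z)/2}\le\frac1{2+\kappa_+}.
\]
The left side increases on $(0,1)$. Equality holds for the symmetric point of the midpoint at $\kappa_+$, where $z=\beta-2-2\delta_+$. By \eqref{eq:bounds}, $z<1/3$.

Proposition~\ref{prop:key}(b), \eqref{eq:mid} and Lemma~\ref{lem:unique} now give the claim, except at the midpoint for $\kappa=\kappa_+$. There a second stationary point in $C$ would be stable and would persist for slightly larger $\kappa$, which is impossible.
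\end{proof}

\begin{lemma}\label{lem:back}
Let $t<t'$ and let $u$ be a minimizer for $\alpha'$ at time $t'$. Put $\nu(v)=p(v)P_t$ and $P=P_{t'-t}$. Then at time $t$ the point $u$ is the unique minimizer for
\[
\alpha_c=\sum_b\alpha'_b\,\frac{\nu_c(u)P(c,b)}{(\nu(u)P)_b}.
\]
\end{lemma}

\begin{proof}
For $v\in\beta\Delta\setminus\{u\}$, Jensen's inequality gives
\[
\sum_b\alpha'_b\log\frac{(\nu(v)P)_b}{(\nu(u)P)_b}>\sum_c\alpha_c\log\frac{\nu_c(v)}{\nu_c(u)} .
\]
Since $Z$ is a constant multiple of $pP_t$, this says that $F_a(v)-F_a(u)$ at time $t$ exceeds $F_{a'}(v)-F_{a'}(u)\ge0$ at time $t'$.
\end{proof}

Suppose that the model is Gibbs at some $t'\le t_\NG$, and let $t<t'$. On the topological disc
\[
(\Delta\times\{t'\})\cup(\partial\Delta\times[t,t'])
\]
the minimizer is unique, by Proposition~\ref{prop:good} and Lemma~\ref{lem:edge}, and hence continuous. The formula of Lemma~\ref{lem:back} maps this disc continuously into $\Delta$ and is the identity on its rim $\partial\Delta\times\{t\}$. A disc does not retract onto its boundary, so the map is onto. Hence the model is Gibbs at time $t$.

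It is also Gibbs for small $t$, because the Hessian tends to the identity uniformly on $\beta\Delta$ as $\kappa\to\infty$. Let $t_*$ be the supremum of the Gibbs times in $(0,t_\NG]$. With \eqref{eq:mid}, the model is Gibbs for $t<t_*$ and non-Gibbs for $t_*<t<t_\SCE$. The last sentence of Theorem~\ref{thm:main} follows as well.

\subsection{Reentry into Gibbs: the Maxwell triangle exit (MTE) line}

Let $18/7<\beta<4\log2$. We need three observations.

\paragraph{A reflection.} On the plane $\sum u_c=\beta$ use the coordinates $s=u_1-(u_2+u_3)/2$ and $h=(u_2-u_3)/2$. Up to a constant,
\[
F_{\beta e_1}=\tfrac13s^2+h^2+\tfrac13\beta s-\beta\log(e^{s+g}+2\cosh h).
\]
Put $y=s+g-\log(2\cosh h)$, so that $\Gamma_{11}=e^y/(1+e^y)$. Let $\tilde u$ have the same $h$ as $u$ and the opposite $y$. Then
\begin{equation}\label{eq:refl}
F_{\beta e_1}(u)-F_{\beta e_1}(\tilde u)=\tfrac43\,y\,(g_M-g+\log\cosh h).
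\end{equation}
For $a\ne\beta e_1$, the difference $F_a-F_{\beta e_1}=\sum_{b=2,3}a_b\log(Z_1/Z_b)$ increases strictly with $s$. So all minimizers satisfy $\Gamma_{11}\le1/2$ if $g<g_M$, and also if $g=g_M$ and $a\ne\beta e_1$.

\paragraph{A convex region.} Let $\lambda(x)=3x(1-2x)$. If a probability vector has smallest entry $x\ge1/4$, then its covariance matrix has no eigenvalue above $\lambda(x)$. To see this, let $m\ge x(1-2x)$ be the product of the other two entries. The nonzero eigenvalues are the roots of
\[
\xi^2-2\bigl(m+x(1-x)\bigr)\xi+3mx .
\]
Their mean is at most $1/3\le\lambda(x)$, and at $\xi=\lambda(x)$ the polynomial equals $3x(4x-1)(m-x(1-2x))\ge0$.

Let $\tau_1$ be the least number in $[\frac14,\frac13]$ with $\beta\lambda(\tau_1)\le1$. The Hessian of $F_a$ is then positive definite on
\[
R=\{u:\Gamma_{bc}>\tau_1\text{ for all }b,c\}.
\]
This set is permutation invariant, and it is convex because each $\log\Gamma_{bc}$ is concave in $u$.

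\paragraph{A consequence of stationarity.} Let $u\in C$ be stationary, $\gamma=\Gamma_{11}$ and $\tau=\Gamma_{13}$. Then $\tau$ is the smallest of all $\Gamma_{bc}$, and $(1-\tau)/2\le\gamma\le1-2\tau$. By \eqref{eq:T}, $u_1\le\beta\gamma$ and $u_3\ge\beta\tau$. Since $\log(\gamma/\tau)=g+u_1-u_3$, the function $\psi(x)=\log x-\beta x$ satisfies
\begin{equation}\label{eq:psi}
\psi(\gamma)-\psi(\tau)\le g,\qquad\text{with equality only if }a=\beta e_1 .
\end{equation}
Note that $\psi$ increases on $(0,\frac13]$, and that $\psi(x)>\psi(x')$ whenever $x<x'$ and $\beta\sqrt{xx'}\ge1$. The function $\omega(x)=\psi(1-2x)-\psi(x)$ has $\omega(\frac14)=g_M$ and $\omega'=3\beta-3/\lambda$. If $\tau\le\frac14$ and $\gamma\le\frac12$, then $\gamma\ge\frac38$, and so
\begin{equation}\label{eq:low}
\psi(\gamma)-\psi(\tau)\ge g_M,\qquad\text{with equality only if }(\gamma,\tau)=(\tfrac12,\tfrac14).
\end{equation}

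\begin{proof}[Proof of the remaining claims in Theorem~\ref{thm:main}(II)(b)]
Let $g<g_M$ and let $u\in C$ be a minimizer. The reflection gives $\gamma\le1/2$, so \eqref{eq:psi} and \eqref{eq:low} give $\tau>1/4$. Suppose $\tau\le\tau_1$. Then $\beta\lambda\ge1$ on $[\frac14,\tau]$, so $\omega(\tau)\ge g_M$. Furthermore
\[
\gamma(1-2\tau)-\lambda(\tau)^2\ge\tfrac12(1-2\tau)(1-3\tau)(1+2\tau-12\tau^2)\ge0,
\]
whence $\psi(\gamma)\ge\psi(1-2\tau)$. This contradicts \eqref{eq:psi}. Thus all minimizers lie in $R$, where $F_a$ is strictly convex. The model is therefore Gibbs for $t>t_\MTE$.

Now let $\beta>8/3$. If $a_1>8/3$, no minimizer has $\Gamma_{11}=1/2$, since this would give $Q(e_1)\le\frac23-\frac{a_1}4<0$. Fix an interior point $a'$ with $a_1'>8/3$. Its minimizers have $\Gamma_{11}<1/2$ for $g=g_M$, and hence for all slightly larger $g$.

At the corner $\beta e_1$, a minimizer satisfies $2h=(u_2+u_3)\tanh h$ with $u_2+u_3<2$, so $h=0$. By \eqref{eq:refl} it has $\Gamma_{11}>1/2$ when $g>g_M$. The segment from $\beta e_1$ to $a'$ is thus covered by two nonempty closed sets: the points having a minimizer with $\Gamma_{11}>1/2$, and those having one with $\Gamma_{11}<1/2$. A common point is an interior point with two minimizers, so it is bad.
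\end{proof}

\subsection{A second loss near the beak-to-beak temperature}

At $\beta=8/3$ and $g=g_M$ the potential of a corner has a degenerate minimum. Moving from the corner into the simplex stabilizes it to first order, while the resulting asymmetry destabilizes it only to second order. This produces an intermediate Gibbs window.

\begin{proof}[Proof of Theorem~\ref{thm:twice}]
Let $\beta=8/3$ and $g_0=\log2-2/3$. Then $\tau_1=1/4$ and $\omega$ is strictly decreasing. Consider a stationary point $u\in C$ at $g=g_0$. If $\gamma>1/2$, then
\[
\psi(\gamma)-\psi(\tau)\ge\omega\bigl(\tfrac{1-\gamma}2\bigr)>g_0,
\]
contrary to \eqref{eq:psi}. So $\gamma\le1/2$. By \eqref{eq:psi} and \eqref{eq:low}, either $\tau>1/4$ and $u$ is stable, or $a=\beta e_1$ and $u=u^*:=(\frac43,\frac23,\frac23)$.

We claim that for all $g>g_0$ close to $g_0$, and all $a$, every stationary point in $C$ is stable. Otherwise, by compactness, there is a sequence of stationary points that are not stable, with $(a,u,g)\to(\beta e_1,u^*,g_0)$ and $g>g_0$. Put $\varepsilon=a_2+a_3$ and $v=e_2-e_3$. Since $\beta/4=2/3$,
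\[
Q(e_1)=\sum_ba_b\bigl(\Gamma_{b1}-\tfrac12\bigr)^2,\qquad
Q(e_1,v)=\sum_ba_b\Gamma_{b1}(\Gamma_{b2}-\Gamma_{b3}),\qquad
Q(v)\to\tfrac23 .
\]
The limits of $\Gamma_{21}$ and $\Gamma_{31}$ are below $1/2$, so $Q(e_1)\ge c\varepsilon$ for some $c>0$. Stationarity gives
\[
2h=a_1(1-\Gamma_{11})\tanh h+O(\varepsilon),\qquad a_1(1-\Gamma_{11})\to\tfrac43<2 .
\]
Hence $h=O(\varepsilon)$ and $Q(e_1,v)=O(\varepsilon)$. For small $\varepsilon>0$ the determinant $Q(e_1)Q(v)-Q(e_1,v)^2$ is therefore positive, and $u$ is stable. For $\varepsilon=0$ the mixed term vanishes, so $u$ can fail to be stable only if $\Gamma_{11}=1/2$. But then $u=u^*$ and $g=g_0$. This proves the claim.

Fix such a value $g^*>g_0$ with $e^{g^*}-1<1/3$. By compactness, stability of all stationary points in $C$ for all $\alpha$ is an open condition on $(\beta,g)$. By Lemma~\ref{lem:unique} the model is thus Gibbs in a neighborhood of $(8/3,g^*)$. For $\beta$ slightly above $8/3$ this provides $J_2$.

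By \eqref{eq:mid} and \eqref{eq:bounds}, the model is non-Gibbs for $\kappa$ just below $\kappa_+>1/3$, which provides $J_1$. By Theorem~\ref{thm:main}(II)(b) it is non-Gibbs for $g$ just above $g_M<g_0$, which provides $J_3$.
\end{proof}

\section{Loss of the Gibbs property without recovery}\label{sec:norec}

Let $4\log2\le\beta<3$. In view of Sect.~\ref{sec:loss}, the next statement proves the first sentence of Theorem~\ref{thm:main}(III).

\begin{proposition}
The edge midpoints are bad for all $t>t_\NG$.
\end{proposition}

\begin{proof}
By \eqref{eq:mid} we may assume $\kappa\le\kappa_-<1$. The symmetric point $u$ then has $\delta<1/20$, so $q>2/3$ and $p_1=p_2<3/8$. The case $\kappa=0$ of Sect.~\ref{sec:sce} shows that $\Phi(u)\ge\Phi(u^0)$, where $u^0$ is the center of $\beta\Delta$. Let $u'\in\beta\Delta$ be the point with $p=(\frac23,\frac16,\frac16)$. Then
\[
\Phi(u')-\Phi(u^0)=\tfrac13(4\log2-\beta)\log2\le0,\qquad
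\bigl(1+\tfrac23\kappa\bigr)\bigl(1+\tfrac16\kappa\bigr)>\bigl(1+\tfrac38\kappa\bigr)^2 .
\]
Hence $F_a(u')<F_a(u)$. A minimizer in $C$ must therefore have $u_1>u_2$, and Proposition~\ref{prop:good} applies.
\end{proof}

\subsection{The Ellis--Wang (EW) line and large times}

We use the following result of Ellis and Wang \cite{EW}. For $\beta>4\log2$, the minimizers of $\Phi$ are the three permutations of a point with $u_1>u_2=u_3$, and the Hessian of $\Phi$ is positive definite at each of them.

As $\kappa\to0$, $F_a\to\Phi$ in $C^2$, uniformly in $a$. For large $t$, all minimizers in $C$ therefore lie in a small ball around that point, on which $F_a$ is strictly convex and $u_1>u_2$. The ball is invariant under exchanging $u_2$ and $u_3$. So the minimizer is unique if $a_1>a_2$, while $\alpha$ is bad if $a_1=a_2$. This gives the three segments from the center to the edge midpoints.

Finally, the uniform distribution is good exactly when its minimizer is unique, and by symmetry that minimizer is $u^0$. For $u=u^0$, Lemma~\ref{lem:back} maps the uniform distribution to itself. Its good times therefore form an initial interval. This interval is nonempty by Sect.~\ref{sec:loss} and bounded by the previous paragraph. The proof of Theorem~\ref{thm:main} is complete.\qed

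\end{document}
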